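\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Fillings of virtually overtwisted torus bundles]{A trace argument for symplectic fillings of virtually overtwisted torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Christian's theorem on strong and exact symplectic fillings of virtually overtwisted torus bundles. If splitting along a mixed fiber leaves a tight manifold, then in a suitable basis the monodromy has, up to sign, positive diagonal entries. This observation replaces the separate slope analyses for elliptic, parabolic and hyperbolic bundles. The proof needs neither the classification of tight contact structures on torus bundles nor the earlier constructions of their fillings. The statements about strong fillings are derived from the corrected form of the Christian--Menke decomposition theorem.
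\end{abstract}
\maketitle

\section{Introduction}

A basic problem about a contact 3-manifold is to decide whether it has symplectic fillings and, if it does, to list them. Overtwisted manifolds have none \cite{Gro85,Eli90}, and neither do some tight ones \cite{EH02}. For lens spaces the list is known up to diffeomorphism, by work of Lisca \cite{Lis08} in the universally tight case and of Etnyre--Roy \cite{ER} and Christian--Li \cite{CL} in general. The last two papers rest on the JSJ-type decomposition theorem, due to Menke and revised by Christian and Menke \cite{CM}, which cuts a filling open when its boundary contains a mixed torus. Christian \cite{Chr21} used the same theorem to reduce the filling problem for virtually overtwisted torus bundles to that for lens spaces. We give a simpler proof of his result.

\subsection{Torus bundles}
For $A\in SL(2,\Z)$, let $M_A$ be the quotient of $T^2\times[0,1]$ by $(x,1)\sim(Ax,0)$. The monodromy $A$ is \emph{elliptic}, \emph{parabolic} or \emph{hyperbolic} according as $|\tr A|$ is less than, equal to or greater than $2$. Put $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. A contact structure is \emph{virtually overtwisted} if it is tight and has an overtwisted finite cover.

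Giroux \cite{Gir00} and Honda \cite{Hon00b} classified the tight structures on $M_A$. Among the virtually overtwisted ones, fillings were ruled out through Seiberg--Witten theory by Etnyre--Honda \cite{EH02} for elliptic $A$, and by Lisca--Stipsicz \cite{LS} for $A=T^n$ with $n\geq2$. Fillings were constructed in other cases by Bhupal--Ozbagci \cite{BO14}, Golla--Lisca \cite{GL} and Ding--Li \cite{DL}. The result we reprove is the following, in which $S^3$ counts as a lens space.

\begin{theorem}[{Christian \cite[Theorem 1.1]{Chr21}}]\label{thm:main}
Let $\xi$ be a virtually overtwisted contact structure on $M=M_A$.
\begin{enumerate}[label=(\Alph*)]
\item When $A$ is elliptic, $(M,\xi)$ has no strong filling.
\item When $A$ is conjugate to $T^n$ with $n\geq2$, $(M,\xi)$ has no strong filling. For every other parabolic $A$ it has exactly one, up to symplectic deformation and blowup.
\item When $A$ is hyperbolic, $(M,\xi)$ is exactly fillable. Moreover, there are tight lens spaces $L_1,\dots,L_m$, with $1\leq m<|\tr A|$, such that each strong (respectively, exact) filling of $(M,\xi)$ is a strong (respectively, exact) filling of some $L_i$ with a round symplectic $1$-handle attached.
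\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The proof in \cite{Chr21} goes through Honda's list with five slope analyses: one elliptic, three parabolic and one hyperbolic. It cites \cite{BO14,GL,DL} for existence. Here Proposition~\ref{prop:trace} replaces the five analyses, and Proposition~\ref{prop:exist} replaces the three citations. The two facts we need from the list are proved directly, by Honda's methods, in Lemmas~\ref{lem:cycle} and~\ref{lem:weights}.
\item Two later works overlap with part (C). Christian--Shah \cite{CS} recover the reduction to lens spaces for exact fillings, using Honda's list and surgery diagrams. The revised decomposition theorem \cite{CM} includes a bound on the splitting slope, which gives the finiteness in (C). We use neither.
\item The version of the decomposition theorem quoted in \cite{Chr21} says that cutting a strong filling leaves a strong filling. Min observed that this fails in general \cite{Min}, and the revised theorem yields only a weak filling; see \cite[\S1]{CM}. Lemma~\ref{lem:collar} and one step of Section~\ref{sec:end} are included to close this gap.
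\end{enumerate}
\end{remark}

\subsection{Strategy}
We keep Christian's plan: cut $M$ along a mixed fiber, glue in two solid tori, and use the fact that dividing curves in the resulting tight manifold turn through at most $\pi$. The simplification is to write the monodromy in the basis $(\mu,v_0)$ formed by the unknown meridian and the dividing curve of the fiber. For the appropriate sign $B=\pm A$, the bound on turning puts both $Bv_0$ and $-B\mu$ in the second quadrant. The diagonal entries of $B$ are then positive integers with sum $|\tr A|$, and they determine $\mu$. So there is no possible meridian if $A$ is elliptic, at most one if $A$ is parabolic, and finitely many if $A$ is hyperbolic. For existence we write down one meridian that works.

\section{Background}

All contact structures are positive and cooriented.

\subsection{Symplectic fillings of contact manifolds}
A compact symplectic 4-manifold $(W,\omega)$ with oriented boundary $M$ is a \emph{weak} filling of $(M,\xi)$ if $\omega|_\xi>0$. It is \emph{strong} if $\omega|_{TM}=d\alpha$ for a contact form $\alpha$ of $\xi$, and \emph{exact} if such an $\alpha$ extends to a primitive of $\omega$. We identify fillings that are deformation equivalent through fillings of the same kind. Weakly fillable manifolds are tight \cite{Gro85,Eli90}.

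\begin{theorem}[Eliashberg \cite{Eli90}; see also \cite{NW}]\label{thm:s1s2}
Every weak filling of the tight $S^1\times S^2$ is deformation equivalent to the standard $S^1\times B^3$ or a blowup of it.
\end{theorem}

This equivalence respects the identification of the boundary. Indeed, Eliashberg's argument removes a $1$-handle with prescribed belt sphere and leaves a filling of $S^3$. That filling is a blown-up ball, and the group of coorientation-preserving contactomorphisms of $S^3$ is connected \cite{Eli92}.

We also need Eliashberg's collar construction \cite[\S4]{Eli04} with a parameter.

\begin{lemma}\label{lem:collar}
Suppose that $H_2(\partial X;\R)\to H_2(X;\R)$ is zero. Then every weak filling $(X,\omega)$ deforms to a strong one, and two strong fillings joined by a path $(X,\omega_t)$ of weak fillings are joined by a path of strong ones.
\end{lemma}

\begin{proof}
Write $\omega_t|_{T\partial X}=d\eta_t$, taking $\eta_t$ to be a contact form at each strong end of the path. Fix a contact form $\alpha$ and attach the collar $[0,R]\times\partial X$ with the form $d(\rho(s)\eta_t+s\alpha)$, where $\rho$ equals $1$ on $[0,1]$ and decreases to $0$ before $s=R$. Since $\alpha\wedge d\eta_t>0$, this form is symplectic if $|\rho'|$ is small enough. The enlarged fillings are strong. At a strong end the collar is a piece of the symplectization, so the filling there is unchanged up to deformation.
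\end{proof}

\subsection{Tight contact structures on torus bundles}
Convex tori have two dividing curves unless we say otherwise. A \emph{basic slice} is a minimally twisting tight $T^2\times I$ with convex boundary, whose two boundary slopes are represented by a basis of $\Z^2$. A \emph{stack} is a contact manifold made of basic slices glued end to end along convex tori $F_i$. Dividing curves turn counterclockwise as the $I$-coordinate decreases \cite[\S2.2]{Hon00a}, and we number the $F_i$ in that direction.

Represent the dividing curves of $F_i$ by primitive vectors $v_i$ with $\det(v_i,v_{i+1})=1$. The \emph{rotation} of such a sequence is the sum of the angles, each in $(0,\pi)$, between consecutive terms. The \emph{weight} of an interior torus $F_i$ is the integer $b_i$ with
\[
v_{i-1}+v_{i+1}=b_iv_i .
\]
Thus $v_{i-1},v_i,v_{i+1}$ has rotation less than $\pi$ exactly when $b_i\geq1$. This bookkeeping is borrowed from toric geometry; compare \cite{GL,LMM}. The slice between $F_i$ and $F_{i+1}$ is determined by a \emph{sign} $\epsilon_i=\pm1$, its relative Euler class being dual to $\epsilon_i(v_{i+1}-v_i)$. We call $F_i$ \emph{mixed} if $\epsilon_{i-1}\neq\epsilon_i$.

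We use the following facts about $T^2\times I$, from \cite[Theorem 2.2 and \S\S4--5]{Hon00a}.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H:slice} A basic slice from $v$ to $w$ can be subdivided at $v+w$ into two basic slices, both with its sign. Conversely, a tight stack of two slices with weight $1$ is a basic slice, and the two signs agree.
\item\label{H:signs} A finite stack is universally tight if and only if all its signs agree. They do agree if the stack is tight and has rotation at least $\pi$.
\item\label{H:rot} Let $N$ be a tight $T^2\times I$ with convex boundary and any number of dividing curves. Suppose first that $N$ is \emph{rotative}, meaning that its boundary-parallel convex tori do not all have the same slope. Then one of these tori has just two dividing curves, and if both boundary components do, $N$ is a stack. If $N$ is not rotative, it is determined by the dividing set of a convex annulus joining its two ends, with Legendrian boundary meeting each dividing curve once. That dividing set consists of arcs, at least two of which cross the annulus.
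\end{enumerate}

A \emph{standard solid torus} is a standard neighborhood of a Legendrian knot. Take a stack with vectors $w_0,\dots,w_k$, where $k\geq0$, and extend the sequence by $w_{-1}$ and $w_{k+1}$, keeping consecutive determinants equal to $1$. Gluing standard solid tori with meridians $w_{-1}$ and $w_{k+1}$ to the two ends gives a \emph{closed stack}. Its weights $c_0,\dots,c_k$ are defined by $w_{i-1}+w_{i+1}=c_iw_i$. The next three facts hold for every choice of signs.

\begin{enumerate}[label=(H\arabic*),start=4]
\item\label{H:pi} If a closed stack is tight, then $w_{-1},\dots,w_{k+1}$ has rotation at most $\pi$. Indeed, every intermediate rational direction is realized by a convex torus \cite[\S4]{Hon00a}, and a Legendrian divide in the direction $-w_{-1}$ would bound an overtwisted disk.
\item\label{H:lens} If every $c_i\geq2$, so that the $w_i$ form a minimal Farey path, then the closed stack is an exactly fillable lens space \cite[Theorem 2.1 and its proof]{Hon00a}. If $k=0$ and $c_0$ is $1$ or $0$, it is the standard $S^3$ or $S^1\times S^2$, and is again exactly fillable.
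\item\label{H:absorb} If $k\geq1$ and $c_0=1$, the first solid torus and the first slice together form a standard solid torus. This is because the two basic slices are the complements, in a standard neighborhood of a Legendrian knot, of neighborhoods of its two stabilizations \cite{EH01}. The same holds at the other end if $c_k=1$.
\end{enumerate}

A \emph{cycle} of length $\ell\geq1$ in $(M_A,\xi)$ is a set of $\ell$ disjoint convex tori, isotopic to the fiber, that cut $M_A$ into basic slices. We call these tori fibers. A cycle lifts to a bi-infinite stack in the cover $T^2\times\R$, where the deck transformation $(x,t)\mapsto(Ax,t-1)$ takes $F_i$ to $F_{i+\ell}$. Hence one of the two matrices $B=\pm A$ satisfies
\[
v_{i+\ell}=Bv_i\qquad\text{for all }i,
\]
and the weights are $\ell$-periodic. The deck transformation also respects relative Euler classes, so $\epsilon_0A(v_1-v_0)=\epsilon_\ell B(v_1-v_0)$. Therefore
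\begin{equation}\label{eq:sign}
A=-B\quad\text{if the cycle has an odd number of mixed fibers.}
\end{equation}

\begin{lemma}\label{lem:cycle}
A virtually overtwisted torus bundle has a cycle, and each of its cycles has a mixed fiber.
\end{lemma}

\begin{proof}
Cut along a convex torus $F$, isotopic to the fiber, with as few dividing curves as possible. Call the result $N$, and suppose that $N$ is not rotative. If some dividing arc on the annulus of \ref{H:rot} failed to cross it, then $F$ would have at least four dividing curves, and an outermost such arc would give a bypass lowering their number. So all the arcs cross, and by \ref{H:rot} $N$ is contactomorphic to an invariant neighborhood of $F$. The same is then true of any finite union of consecutive lifts of $N$ to $T^2\times\R$. Such a neighborhood is universally tight, because the dividing curves of $F$ are essential. Hence $\xi$ is universally tight, a contradiction.

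Thus $N$ is rotative. By \ref{H:rot} and minimality, $F$ has two dividing curves and $N$ is a stack, which gives a cycle. A cycle without a mixed fiber would make $\xi$ universally tight, by \ref{H:signs}.
\end{proof}

\subsection{Mixed tori and the JSJ decomposition}
In \cite{CM} a convex torus is called mixed if it divides an embedded, virtually overtwisted $T^2\times I$ into two basic slices. By \ref{H:signs}, a mixed fiber of a cycle in a tight torus bundle has this property. (If $\ell\leq2$, first subdivide, so that the union of the two adjacent slices is embedded.)

Let $F\subset(M,\xi)$ be a convex torus whose dividing curves have class $v$, and let $\det(\mu,v)=1$. Write $M_\mu$ for the contact manifold obtained by cutting along $F$ and gluing in two standard solid tori with meridian $\mu$. Attaching a \emph{round symplectic $1$-handle} $[-1,1]\times S^1\times D^2$ along these solid tori turns a weak, strong or exact filling of $M_\mu$ into a filling of $(M,\xi)$ of the same kind \cite{Ada14,Avd21,CM}. The attaching data depend only on $F$ and $\mu$, and the attachment can be carried out along a deformation. The cocore $\{0\}\times S^1\times D^2$ has boundary $F$ and meridian $\mu$. We need only the following part of the decomposition theorem.

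\begin{theorem}[{\cite[Theorem 1.1]{CM}}]\label{thm:jsj}
Let $F$ be a mixed torus in a closed contact $3$-manifold $(M,\xi)$, and let $W$ be a strong (respectively, exact) filling. Then for some $\mu$, the filling $W$ results from attaching this round handle to a weak (respectively, exact) filling $W'$ of $M_\mu$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

Let $\xi$ be a virtually overtwisted structure on $M=M_A$. Using Lemma~\ref{lem:cycle}, fix a cycle of minimal length $\ell$, numbered so that $F_0$ is mixed. All splittings $M_\mu$ are taken along $F_0$. Thus $\det(\mu,v_0)=1$, and $M_\mu$ is the closed stack with vectors
\begin{equation}\label{eq:chain}
\mu,\quad v_0,\quad v_1,\quad\dots,\quad v_\ell=Bv_0,\quad -B\mu .
\end{equation}

\subsection{The trace of the monodromy}

\begin{proposition}\label{prop:trace}
Suppose that $M_\mu$ is tight.
\begin{enumerate}
\item We have $\tr B\geq2$ and $\det(v_0,Bv_0)>0$.
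\item If $\tr B=2$, then $B\mu=\mu$ and $M_\mu\cong S^1\times S^2$. If $\tr B>2$, then $M_\mu$ is a lens space.
\item At most $\tr B-1$ choices of meridian give a tight splitting.
\end{enumerate}
\end{proposition}

\begin{proof}
Use coordinates in which $\mu=(1,0)$ and $v_0=(0,1)$. By \ref{H:pi}, the last two vectors of \eqref{eq:chain} satisfy $\pi/2<\arg(Bv_0)<\arg(-B\mu)\leq\pi$. In other words,
\[
B=\begin{pmatrix}a&-q\\-p&d\end{pmatrix}
\qquad\text{with}\quad a,d,q\geq1\quad\text{and}\quad p\geq0 .
\]
This proves (1). Since $pq=ad-1$, we have $p=0$ exactly when $a=d=1$. As $p$ is the intersection number of the two meridians, (2) follows. Finally, $v_0$ and $Bv_0$ are linearly independent, so the equations $\det(\mu,v_0)=1$ and $\det(\mu,Bv_0)=d$ determine $\mu$. Since $1\leq d\leq\tr B-1$, this proves (3).
\end{proof}

\subsection{Existence of fillings}

\begin{lemma}\label{lem:weights}
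If $A$ is neither elliptic nor conjugate to $T^n$ with $n\geq2$, then $b_i\geq2$ for all $i$.
\end{lemma}

\begin{proof}
Cutting along one fiber of any cycle leaves a tight stack with all the other fibers in its interior. So \ref{H:slice} and \ref{H:signs} give two rules.
\begin{enumerate}[label=(\roman*)]
\item In a cycle of length at least $2$, a mixed fiber has weight at least $2$.
\item In a cycle of length at least $3$, every fiber has weight at least $1$.
\end{enumerate}
For (ii), cut so that both the given fiber and a mixed fiber remain interior.

If $\ell\geq2$, no weight of our minimal cycle equals $1$, since \ref{H:slice} would let us discard that fiber. With (ii), this settles $\ell\geq3$. For smaller $\ell$, subdivide one slice. This adds $1$ to the weight at each end of the slice, and $F_0$ remains mixed.

If $\ell=1$, rule (i) now gives $b_0+2\geq2$. Also $b_0=\tr B$, because $v_{-1}+v_1=(B^{-1}+B)v_0$. Since $A$ is not elliptic, $b_0\geq2$.

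If $\ell=2$, then $b_0\geq2$ by (i), and (ii) gives $b_1+1\geq1$ after subdivision. It remains to exclude $b_1=0$. In that case $F_1$ is not mixed, by (i), so $A=-B$ by \eqref{eq:sign}. Then $Av_0=-v_2=v_0$ and $Av_1=-v_3=b_0v_0+v_1$. So $A$ is conjugate to $T^{b_0}$, contrary to hypothesis.
\end{proof}

\begin{proposition}\label{prop:exist}
If $b_i\geq2$ for all $i$, then $M_\mu$ is exactly fillable for $\mu=v_0-v_1$. Hence so is $(M,\xi)$.
\end{proposition}

\begin{proof}
Here $-B\mu=v_{\ell+1}-v_\ell$, so \eqref{eq:chain} has weights $(1,b_1,\dots,b_{\ell-1},b_0-1)$. We show by induction on $k\geq1$ that a closed stack is exactly fillable if its end weights $c_0,c_k$ are at least $1$ and its other weights are at least $2$. If $c_0,c_k\geq2$, this is \ref{H:lens}. Otherwise, say $c_0=1$. By \ref{H:absorb} we may absorb the first slice into the first solid torus, which leaves the weights $(c_1-1,c_2,\dots,c_k)$. If $k\geq2$, the inductive hypothesis applies. If $k=1$, a single nonnegative weight remains, and \ref{H:lens} applies. Attaching the round handle now gives an exact filling of $(M,\xi)$.
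\end{proof}

\subsection{Elliptic, parabolic and hyperbolic torus bundles}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(M,\xi)$ has a strong filling, then some $M_\mu$ is tight by Theorem~\ref{thm:jsj}. Proposition~\ref{prop:trace}(1) then shows that $A$ is not elliptic. Nor is $A$ conjugate to $T^n$ with $n\geq2$: the inequality $\tr B\geq2$ would force $B=A$, whereas $\det(v,T^nv)=-ny^2\leq0$ for every $v=(x,y)$. This proves (A) and the first half of (B).

For all remaining $A$, Lemma~\ref{lem:weights} and Proposition~\ref{prop:exist} show that $(M,\xi)$ is exactly fillable and that some $M_\mu$ is tight. Let $L_1,\dots,L_m$ be the tight splittings. By Proposition~\ref{prop:trace} we have $1\leq m<|\tr A|$, and the $L_i$ are lens spaces if $A$ is hyperbolic. If $A$ is parabolic, then $m=1$ and $L_1$ is the tight $S^1\times S^2$. Theorem~\ref{thm:jsj} gives (C) for exact fillings.

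Now let $W$ be a strong filling, obtained from a weak filling $W'$ of $M_\mu$. We check the hypothesis of Lemma~\ref{lem:collar} for both fillings. It holds for $W'$, because either $M_\mu$ is a lens space or Theorem~\ref{thm:s1s2} applies. For $W$, note that a $2$-cycle in $M$ meets $F_0$ in an $A$-invariant homology class. By Proposition~\ref{prop:trace}, such a class is a multiple of $\mu$ (zero if $A$ is hyperbolic), so it bounds in the cocore of the handle. The $2$-cycle is therefore homologous, within the union of $M_\mu$ and the handle, to one that misses the cocore. It can then be pushed into $M_\mu$, so it bounds in $W'$ over $\R$.

By Lemma~\ref{lem:collar}, $W'$ deforms to a strong filling $W''$. Attaching the handle along this deformation gives a path of weak fillings from $W$ to $W''$ with the handle attached. Both ends are strong, so by Lemma~\ref{lem:collar} they are equivalent as strong fillings. This completes (C).

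If $A$ is parabolic, then $\mu$, and with it the attaching data, is independent of $W$. By Theorem~\ref{thm:s1s2} and Lemma~\ref{lem:collar}, $W''$ is unique up to deformation and blowup. Hence so is $W$, which completes (B).
\end{proof}

\begin{example}
The list in (C) can be read off from the weights. Every meridian has the form $\mu=cv_0-v_1$, and \eqref{eq:chain} then has weights $(c,b_1,\dots,b_{\ell-1},b_0-c)$. By \ref{H:pi} and the proof of Proposition~\ref{prop:exist}, $M_\mu$ is tight exactly when $1\leq c\leq b_0-1$. For the cycle of weights $(5,2,2,3,2,3,2)$ with $F_0$ mixed, the four lens spaces have fundamental groups of orders $37$, $123$, $127$ and $49$. These agree with the worked example in \cite[\S3.3]{Chr21}.
\end{example}

\end{document}
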